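# Non-computable attractors in the Hénon family

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rojas and Yampolsky proved that the attractor of a real quadratic polynomial is always computable, although the computation can be arbitrarily slow. We show that arbitrarily close to that family there are Hénon maps, with computable coefficients, whose attractor is not computable at all. Dimension two is the lowest possible: every real polynomial in one variable has a computable attractor, even a wild one. In dimension three we give a polynomial map for which almost all bounded orbits have the same minimal, non-computable limit set.

## 1. Introduction

The *attractor* $\mathcal A(f)$ of a polynomial map $f$ of $\mathbb R^d$ is the smallest closed set containing $\omega(z)$ for Lebesgue almost every $z$ with bounded forward orbit [Mi]. A compact set is *computable* if an algorithm, on input $n$, outputs a finite rational set within Hausdorff distance $2^{-n}$ of it.

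Rojas and Yampolsky [RY1] asked whether the attractor of a system that can be simulated can also be computed. The best previous results are these.

* The attractor of $x^2+c$ is always computable from $c$, but can have arbitrarily high time complexity [RY1]. In the same family the physical measure can be non-computable [RY2], and the kneading language undecidable [RY3].
* Non-computable attractors exist for purpose-built maps: a circle map in [GHR], and symbolic systems and continuous interval maps in [RS]. Rojas and Sablik [RS] describe the problem as largely open for smooth maps beyond the logistic family.
* For analytic systems, non-computability is known for other objects, such as Julia sets, which are repellers [BY], basins [GZ] and basin probabilities [Hi].

I know of no earlier polynomial map with a non-computable attractor. The main result finds one in the Hénon family
$$f_{a,b}(x,y)=(x^2-a-by,\ x),$$
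which reduces to the real quadratic family when $b=0$. Let $\mathsf H\subset\{1,2,\dots\}$ be the halting set. A *sink* is a hyperbolic attracting periodic orbit.

**Theorem A.** Arbitrarily close to $(2,0)$ there are computable parameters $(a,b)$, with $b>0$, such that:

1. $f_{a,b}$ has infinitely many sinks, and almost every point of $\mathbb R^2$ either converges to one of them or tends to infinity. Thus $\mathcal A=\mathcal A(f_{a,b})$ is the closure of the union of the sinks.
2. There are computable sequences of rational points $z_i$ and rationals $r_i>0$ such that $\operatorname{dist}(z_i,\mathcal A)\le r_i$ for $i\in\mathsf H$, and $\operatorname{dist}(z_i,\mathcal A)\ge 2r_i$ for $i\notin\mathsf H$.

In particular, $\mathcal A$ is not computable, even with an oracle for $(a,b)$.

The exceptional set in part 1 is closed and null, hence nowhere dense. So $\mathcal A$ is also the attractor in the sense of Baire category.

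The next theorem shows that no simpler polynomial example exists. It covers the wild attractors of [BKNS], which do not occur in degree two.

**Theorem B.** The attractor of every real polynomial in one variable of degree at least two is computable from its coefficients.

As in [RY1], the algorithm may depend on the polynomial. The question in [RY1] was posed for systems with a single typical limit set, and the third theorem answers it in that form.

**Theorem C.** There is a polynomial map of $\mathbb R^3$ with computable coefficients, whose bounded orbits fill a set with nonempty interior, such that almost all of them have the same limit set and the same asymptotic distribution. The limit set is a Jordan curve with minimal dynamics. Neither the curve nor the distribution is computable.

Whether a single non-computable typical limit set can occur for a polynomial map of the plane is not settled here.

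**Method.** Creating infinitely many sinks goes back to Newhouse [Ne]. The idea of using two parameters to create a sink while keeping a homoclinic tangency is taken from Benedicks, Martens and Palmisano [BMP]. The difficulty in Theorem A is to create the desired sinks *and no other attractor*. As in Palis–Takens [PT], we place the tips of unstable leaves in gaps of the stable lamination. Their hypothesis of small dimension is not available here. We replace it by control of the binary digits of the logarithms of the scales at which stable leaves occur.

## 2. A tangency with wide gaps

### 2.1. Setting

Let $s=(a,b)$ be close to $(2,0)$, with $b>0$, and write orbits of $f=f_s$ as $(x_n,x_{n-1})$. There is a saddle $p=(x_p,x_p)$ with $x_p\approx2$ and eigenvalues $\sigma\approx4$, $\lambda=b/\sigma$. Define $\varepsilon=\varepsilon(s)>0$ by
$$\sigma=\lambda^{-\varepsilon}.$$

Let $K=K_s$ be the set of points with bounded full orbit. On such an orbit, $M=\sup|x_n|$ satisfies $M^2\le a+(1+b)M$. Hence $K\subset[-x_p,x_p]^2$. It follows that $K_s$ is *upper semicontinuous*: if $s_n\to s$, limits of points of $K_{s_n}$ lie in $K_s$.

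"Hyperbolic" will mean uniformly hyperbolic of saddle type. Since $\det Df=b<1$, a compact invariant set is hyperbolic whenever $\|Df^n\|$ grows uniformly exponentially on it. This is the criterion of [Yo], applied to $Df/\sqrt b$.

The local stable and unstable manifolds of $p$ are graphs $x=X(y)$ and $y=Y(x)$, where
$$X(y)=\sqrt{a+by+X(X(y))},\qquad Y(x)=\sqrt{a+x+bY(Y(x))}.$$
The contraction principle solves these equations on the complex discs $|y|<3$ and $|x-2|<3.5$, holomorphically in $s$ near $(2,0)$. In particular $X'=O(b)$. Put $h^s=X(y)-x$ and $h^u=Y(x)-y$. The equations give
$$h^s\circ f=(x+X(y)+O(b))\,h^s,\qquad b\,h^u\circ f^{-1}=(y+Y(x)+O(b))\,h^u. \tag{1}$$
A negative value of $h^s$ would grow without bound under forward iteration. So would a negative value of $h^u$ under backward iteration. Thus
$$h^s\ge0\text{ on }K,\qquad h^u\ge0\text{ on }K\cap\{x\ge-1\}. \tag{2}$$

Parametrize $W^u(p)$ and $W^s(p)$ analytically so that $f\Gamma^u(u)=\Gamma^u(\sigma u)$ and $f\Gamma^s(v)=\Gamma^s(\lambda v)$. Normalize by $x=x_p-u+O(u^2)$ and $y=x_p-v+O(v^2)$ respectively. As $s\to(2,0)$, the curve $\Gamma^u(u)$ tends locally uniformly to $(2\cos\sqrt u,\,2\cos\frac12\sqrt u)$. Put
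$$T^u=\{u:\Gamma^u(u)\in K\},\qquad T^s=\{v:\Gamma^s(v)\in K\}.$$

Near any parameter with irrational $\varepsilon$, Sternberg's theorem with parameters [IY] gives a rectangular chart $(u,v)$ at $p$ in which
$$f(u,v)=(\sigma u,\lambda v).$$
The chart is jointly $C^6$ in the point and the parameter, and we scale it to agree with $\Gamma^u,\Gamma^s$ on the axes. The whole construction takes place in one such parameter neighbourhood. Near $p$, the functions $u,v$ are positive multiples of $h^s,h^u$, so $u,v\ge0$ on $K$. The definitions below can equally be stated with $h^s,h^u$.

### 2.2. Folds and corners

A homoclinic orbit $c$ of $p$ has an *exit point* $(\kappa,0)$ and an *entry point* $(0,t)=f^m(\kappa,0)$ inside the chart. We write $\kappa_c,t_c,m_c$ when necessary. Near the exit point write $f^m=(G,\tilde G)$. Points of $K$ there satisfy $v\ge0$ and $G\ge0$.

Call $c$ a **corner** if $\partial_uG>0$ at the exit point. Since $f$ preserves orientation, the $v$-component of $f^{-m}$ then increases with $v$ at the entry point. So $K\subset\{u\ge\gamma(v)\}$ near the exit point, and $K\subset\{v\ge\tau(u)\}$ near the entry point, where the two graphs are arcs of $W^s(p)$ and $W^u(p)$. Corners persist under perturbation.

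Call $c$ a **fold** if $\partial_uG=0$, $\partial_u^2G<0$ and $\partial_vG<0$ at the exit point. For nearby parameters let $\kappa$ be the critical point of $G(\cdot,0)$. On a fixed neighbourhood $U$ of the exit point,
$$G(\kappa+\xi,\eta)=\mu-\alpha\xi^2-\beta\eta, \tag{3}$$
where $\mu=\mu(s)$, and $\alpha,\beta$ are positive $C^2$ functions of $(\xi,\eta,s)$. The fold persists where $\mu=0$. There, **the exit point is the only point of $K\cap U$**. The fold is *regular* if $(\mu,\varepsilon)$ are local coordinates on the parameter plane.

For a corner or a fold, record the scales at which $T^u$ occurs to the left of the exit point:
$$R(c)=\{\log_\lambda(1-u/\kappa):u\in T^u,\ 0\le u<\kappa\}\subset[0,\infty).$$
This set does not depend on the choice of exit point. Since $T^u$ has a gap immediately to the left of $\kappa$, it is compact. It is upper semicontinuous as long as $c$ persists.

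A parameter is **tame** if there are finitely many sinks and folds such that
$$\Lambda=K\setminus(\text{their basins}\cup\text{the folds})$$
is hyperbolic. The set $\Lambda$ is compact, because points of folds are isolated in $K$. By upper semicontinuity, tameness survives small perturbations under which the folds persist.

**Lemma 1.** At a tame parameter, almost every bounded forward orbit converges to one of these sinks.

*Proof.* Let $z$ have a bounded forward orbit that lies in none of the basins. Suppose $\omega(z)$ contains a fold. Then the orbit visits points $(\kappa+\xi,\eta)$ tending to its exit point.

If $\eta=0$ at one visit, then $z\in K$. So $z$ lies on the fold and $\omega(z)=\{p\}$, a contradiction. If $\eta>0$ infinitely often, then $G<0$ at those visits, and following the orbit forward gives a point of $\omega(z)$ with $u<0$. If $\eta<0$ infinitely often, following it backward through the chart gives a point of $\omega(z)$ with $v<0$. Both contradict $\omega(z)\subset K$. Hence $\omega(z)\subset\Lambda$.

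The set $\Lambda$ is locally maximal, so $z$ lies in the stable set of one of its finitely many basic sets. That stable set is null unless the basic set is an attractor [Bo, Theorem 4.11]. A nontrivial hyperbolic attractor separates the plane [Pl]. The bounded components of its complement would form an invariant set of finite positive area, which is impossible since $b<1$. ∎

### 2.3. An arithmetic lemma

Let $\mathcal C\subset\mathbb R/\mathbb Z$ consist of the numbers $\pm0.d_1d_2\dots$ with no two adjacent binary digits equal to $1$. It is compact and nowhere dense. Fix $\rho\in(0,0.01)$ such that every arc of length $0.1$ contains a point at distance at least $\rho$ from $\mathcal C$. Fix $k_0$ with $2^{-k_0}<\rho/4$. Let $\mathcal N$ be the set of nonnegative multiples of $2^{k_0}$ with no two adjacent binary ones.

**Lemma 2.** Let $F\subset\mathcal N$ be finite. Let $M\ge0$ be an integer divisible by a sufficiently high power of $2$, depending on $F$. Put
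$$Q=\big(\{0\}\cup(M+F)\big)+[-0.05,\,0.85].$$
For every real $\phi$ there are arbitrarily large $L$ such that
$$\operatorname{dist}\big(2^{-k}(L-r),\ 2L-\phi+\mathbb Z\big)\ge\rho/2\qquad(r\in Q,\ 0\le k\le\infty).$$

*Proof.* Choose $h\in[0.07,0.13]$ so that the fractional part $\theta$ of $\phi+2h$ is at distance at least $\rho$ from $\mathcal C$. Write $M=M_0+M_1$ by separating the binary digits in even and odd positions. For large $j$ put $L=2^j+M_0+\theta-h$. Then $2L-\phi\equiv\theta\pmod1$, and
$$L-r=2^j+\nu+w,\qquad \nu\in\{M_0\}\cup-(M_1+F)\subset\pm\mathcal N,\qquad w\in[\theta-0.98,\theta-0.02].$$
The interval $[\theta-1+\rho,\theta-\rho]$ contains $0$ and $w$, hence also $2^{-k}w$. This settles $k\le k_0$. For $k_0<k\le j$, the number $2^{-k}(L-r)$ is within $\rho/4$ of $2^{-k}\nu\in\mathcal C$ modulo $1$. For $k>j$ it is within $\rho/2$ of $2^{j-k}\in\mathcal C$. ∎

A parameter is **good** if it is tame with exactly one fold $c$, this fold is regular, and
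$$R(c)\subset\mathcal N+(-0.02,\,0.8).$$
A corner $e$ is **admissible** if $R(e)\subset[0,0.54)\cup(2\nu,2\nu+0.54)$ for some $\nu\in\mathcal N$.

### 2.4. The first good parameter

**Proposition 3.** Arbitrarily close to $(2,0)$ there is a good parameter with a neighbourhood $\mathcal P$ on which the chart exists, $\varepsilon<\rho/10$, and there is a corner $d$ satisfying
$$R(d)\subset[0,0.51],\qquad \log_\lambda(v/t_d)\in\mathbb Z+[-\varepsilon,0]\quad\text{for all }v\in T^s\setminus\{0\}. \tag{4}$$

*Proof.* Put $b=4^{-N}B$ and $a=2+(12A-1)b/8$. Here $(A,B)$ lies in a small fixed neighbourhood of $(0,\pi^2/(16\sqrt2))$, and $N\to\infty$. Constants in this proof do not depend on $N$.

*Step 1: the gap and the corner.* We have $X(y)=2+b(A/2+1/8+y/4)+O(b^2)$. Substituting $x^2=bw$ gives
$$h^s\circ f^2=4bH,\qquad H=w-y-A+x/4+O(b).$$
The function $H$ is holomorphic in $(w,x,y,A)$, regarded as independent variables. For $y$ near $\sqrt2$, the equation $H=0$ defines two arcs of $W^s(p)$,
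$$x=\chi_\pm(y)=\pm\sqrt{b(y+A)}+O(b).$$
By (2), the *gap* $\chi_-(y)<x<\chi_+(y)$ contains no point of $K$.

Let $d$ be the orbit of the intersection of $x=\chi_-(y)$ with $y=Y(x)$. Along this part of $W^u(p)$, the coordinate $x$ decreases as $u$ increases, so $d$ is a corner. Its $u$-coordinate tends to $\pi^2/4$, and it is preceded by a gap of length comparable to $\sqrt b$. Since $\lambda\asymp b$, we get $R(d)\subset[0,0.51]$.

Now take any orbit in $K\cap W^s(p)\setminus\{p\}$, and let $(x_2,x_1)$ be its first point on the graph of $X$. By (1), $x_1=-2+O(b)$. So $x_0=O(\sqrt b)$ and $H=0$ at $(x_0,x_{-1})$. By (2), this point lies on the arc $\{H=0,\ y\le Y(x)\}$, which has one endpoint on $d$. On the $f^2$-image of that arc, $v=4+o(1)$. Moreover $v$ is smallest at that endpoint, because $d$ is a corner. As $\lambda^{-\varepsilon}=\sigma>2$, this proves (4).

*Step 2: an extreme unstable arc.* Define $Y_1$ near $x=-\sqrt2$, and $Y_2$ near $x=0$, by
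$$Y_1=-\sqrt{a+x+bY(Y_1)},\qquad Y_2=-\sqrt{a+x+bY_1(Y_2)}.$$
Their graphs lie in $W^u(p)$.

For $(x,y)\in K$ with $x$ near $-\sqrt2$, applying (2) to the preimage gives $x\ge y^2-a-bY(y)$. Hence $y\ge Y_1(x)$. For $(x,y)\in K$ near $(0,-\sqrt2)$, it follows that $x\le y^2-a-bY_1(y)$. Therefore
$$0\le\bar y:=Y_2(x)-y=O(b)\quad\text{on }K\text{ near }(0,-\sqrt2). \tag{5}$$

*Step 3: the fold.* By (1), successive values of $h^s$ along an orbit satisfy $h_{j+1}=h_j(4-h_j+O(b))$. The substitution $h=2-2\cos\sqrt u$ turns $h\mapsto h(4-h)$ into $u\mapsto4u$, and $Nb\to0$. Hence, starting from $(x_0,x_{-1})=(x,y)$,
$$(x_{N+2},x_{N+1})=\big(2\cos\sqrt{4BH},\ 2\cos\sqrt{BH}\big)+o(1).$$
This holds uniformly for complex $(w,x,y,A)$ near $(0,0,-\sqrt2,0)$. The image is near $(0,\sqrt2)$, so we may define
$$g_\pm=x_{N+2}-\chi_\pm(x_{N+1}).$$
Then $g_--g_+\asymp\sqrt b$, and no point of $K$ satisfies $g_+<0<g_-$.

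Put $x=\sqrt b\,\bar x$, so that $w=\bar x^2$. By Cauchy's estimates, $g_+$ converges with its derivatives to
$$2\cos\sqrt{4B(\bar x^2+\bar y+\sqrt2-A)},$$
and $\partial_{\bar x}g_+=O(\sqrt b)$ at $\bar x=0$. So on $\bar y=0$ the function $g_+$ has a nondegenerate maximum, at a point $q$ with $\bar x_q=O(\sqrt b)$. The maximum value has a simple zero along an analytic curve $A=A_N(B)$. On this curve the orbit $c$ of $q$ is a fold, and
$$-g_+\asymp(\bar x-\bar x_q)^2+\bar y\qquad(\bar y\ge0). \tag{6}$$

Along the curve, $1/\varepsilon=N+1-\log_4B+o(1)$ is not constant. Choose a point where $\varepsilon$ is irrational and has nonzero derivative along the curve. There the fold is regular and the chart exists.

We claim that
$$K\cap\{|x|\le b^{0.76}\}=\{q\}. \tag{7}$$
A point of this set has $y\approx\pm\sqrt2$, and the gap excludes the plus sign. By (5) and (6), $g_+=O(b^{0.52})$. Hence $g_->0$, and so $g_+\ge0$. Now (6) shows that the point is $q$.

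The $u$-coordinate of $q$ tends to $(5\pi/2)^2$. So (7) gives $R(c)\subset[0,0.77]$.

*Step 4: hyperbolicity of $\Lambda=K\setminus c$.* On $\Lambda$ we have $|x_n|>b^{0.76}$ and $\max(|x_n|,|x_{n+1}|)\ge0.9$. Solve the variational equation $\delta_{n+1}=2x_n\delta_n-b\delta_{n-1}$ with $\delta_{-1}=0$, $\delta_0=1$. By induction,
$$\delta_{n+1}/\delta_n=2x_n\big(1+O(b^{0.24})\big).$$
For a large constant $M$, put $W_n=|4-x_n^2|+Mb$ and $E_n=\delta_n^2/W_n$. We use the identity $4-x_{n+1}^2=x_n^2(4-x_n^2)+O(b)$.

If $|x_n|\ge M\sqrt b$, the identity gives $W_{n+1}\le1.01\,x_n^2W_n$; check $|x_n|\ge1$ and $|x_n|\le1$ separately. Thus $E_{n+1}\ge3.9E_n$.

Otherwise $W_{n+1}=O(b)$, and $E_{n+1}\ge C^{-1}b^{0.52}E_n$. The next $N-O(1)$ iterates then have $|x|\ge1$. Together they gain a factor $3.9^{N-O(1)}\ge C^{-1}b^{-0.98}$, which outweighs the loss.

So $\delta_n$ grows uniformly exponentially, and $\Lambda$ is hyperbolic. ∎

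From now on all parameters lie in $\mathcal P$, which we take to be a rational box.

## 3. Adding exactly one sink

In this section we perturb a fixed tame parameter along a sequence indexed by $n\to\infty$. Constants may depend on the fixed parameter. We write $\alpha_0,\beta_0$ for the values of $\alpha,\beta$ in (3) at the unperturbed exit point.

**Lemma 4.** Let $s$ be tame and let $c$ be one of its folds. Let $s_n\to s$ be parameters at which the other folds persist and $|\mu|\le C\sigma^{-n}$. Let $\Lambda_n\subset K_{s_n}$ be compact invariant sets, disjoint from the other folds and from the basins of the continued sinks. Suppose every $(\kappa+\xi,\eta)\in\Lambda_n\cap U$ satisfies
$$C\xi^2\ge\max(\eta,\sigma^{-2n})$$
and one of the following:

* (a) $C\xi^2\ge\sigma^{-n}$;
* (b) its iterate $(\sigma^nG,\lambda^n\tilde G)=(\kappa+\xi_1,\eta_1)$ lies in $U$, and $2\alpha_0\sigma^n|\xi_1|\ge3/2$.

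Then $\Lambda_n$ is hyperbolic for large $n$.

*Proof.* Choose a neighbourhood $V$ of $\Lambda$, with an adapted norm and an unstable cone field that are valid for all nearby parameters. All limit points of the sets $\Lambda_n$ lie in $\Lambda\cup c$. Hence $\xi,\eta\to0$ uniformly, and every point of $\Lambda_n\setminus V$ is within boundedly many iterates of a visit to $U$. At a visit $0\le G\le C\sigma^{-n}$, so the orbit then stays in the chart, outside $U$, for $n-O(1)$ steps.

At a visit, take a vector with $du=1$ and slope $|dv/du|=o(|\xi|)$. After $m+j$ steps, where $3n/4\le j\le n$ and the last $j$ steps are in the chart, (3) gives
$$|du|=2\alpha_0\sigma^j|\xi|(1+o(1)),\qquad |dv/du|\le\sigma^{-2n}. \tag{8}$$

Give each visit type (a) if possible, and type (b) otherwise. Call a visit a *repeat* if the preceding visit has type (b). Attach a time segment to each visit as follows.

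* For a repeat, the segment starts at the visit. There we use the norm $|du|$ and the cone of slopes at most $\sigma^{-2n}$.
* For any other visit, it starts $h=\lfloor\min(\frac34\log_\lambda\eta,\ n/5)\rfloor$ steps earlier. Here $h\to\infty$, and the starting point tends to $p$. A vector in the cone of $V$ arrives at the visit with slope $O(\eta^{3/4}+\lambda^{n/5})=o(|\xi|)$.
* For type (a), the segment ends $m+\lceil3n/4\rceil$ steps after the visit, at a point tending to $p$. For type (b), it ends at the next visit.

The segments do not overlap and have length $O(n)$. All remaining steps take place in $V$. By (8), each segment maps its initial cone into its final cone. The expansion factors are at least the following.

| | type (a) | type (b) |
|---|---|---|
| repeat | $C^{-1}\sigma^{n/4}$ | $1.4$ |
| other visit | $C^{-1}\sigma^{h+n/4}$ | $C^{-1}\sigma^{h}$ |

For large $n$ each is at least $1.4$. So derivatives grow uniformly exponentially on $\Lambda_n$. ∎

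**Proposition 5.** Let $s$ be good, with fold $c$. Let $e$ be an admissible corner, and let $\delta>0$. Within $\delta$ of $s$ there is a good parameter, with rational $\varepsilon$, whose sinks are the continuations of the old ones and exactly one more. Its fold is within Hausdorff distance $\delta$ of $c\cup e$. Its new sink is within Hausdorff distance $\delta$ of $c\cup d$.

*Proof.* We split $c$ into two folds $c'$ and $c''$, and then turn $c''$ into a sink. For any fold put
$$\phi=\log_\lambda\frac{\beta_0t_d}{\alpha_0\kappa^2}.$$

*Step 1: splitting the fold.* Take integers $I,n\to\infty$ with $I/n\to\varepsilon(s)$. For bounded $(P,\zeta)$, regularity lets us define a parameter by
$$\sigma^n\mu=P,\qquad \varepsilon=(I+\zeta)/n.$$
As a function of $(P,\zeta)$, it tends to the constant $s$ in $C^2$. Rescale by $\xi=\sigma^{-n/2}\bar\xi$, $\eta=\lambda^I\bar\eta$ and $\bar u=\sigma^nG$. Then (3) becomes
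$$\bar u=P-\alpha\bar\xi^2-\beta\lambda^{-\zeta}\bar\eta, \tag{9}$$
where $\alpha,\beta,\lambda$ tend to constants in $C^2$ on bounded sets. The orbit is at $(o(1),\bar\eta)$ at time $-I$, and at $(\bar u,o(1))$ at time $m+n$.

Use the arc $u=\gamma(v)$ at the exit point of $e$, and the arc $v=\tau(u)$ at the entry point of $d$. Put
$$g'=\bar u-\gamma(\lambda^n\tilde G),\qquad g''=\bar\eta-\tau\big(\sigma^{-I}(\kappa+\xi)\big).$$
In $C^2$ we have $g'=\bar u-\kappa_e+o(1)$ and $g''=\bar\eta-t_d+o(1)$.

Let $\mu'$ be the maximum of $g'$ on $\bar\eta=0$, and let $\mu''$ be the maximum of $\bar u$ on $g''=0$. Both maxima are nondegenerate and occur at $\bar\xi=o(1)$. In $C^1$,
$$\mu'\to P-\kappa_e,\qquad \mu''\to P-\beta_0\lambda^{-\zeta}t_d.$$
So $\mu'$ and $\mu''$ have a nondegenerate common zero. It tends to $(\kappa_e,\zeta_0)$, where $\lambda^{\zeta_0}=\beta_0t_d/\kappa_e$. Take this parameter.

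The two maximum points lie on folds $c'$ and $c''$, because $e$ and $d$ are corners. These orbits converge in Hausdorff distance to $c\cup e$ and $d\cup c$ respectively. The limits above also show that $c'$ is regular and that $(\mu',\mu'')$ are local coordinates.

*Step 2: tameness.* By (9), $\bar\xi$ and $\bar\eta$ are bounded on $K\cap U$. We claim that $|\bar\xi|\ge1/C$ there, except at the two maximum points.

Otherwise, take a sequence of other points with $\bar\xi\to0$ and $\bar\eta\to\eta_*$. Upper semicontinuity and (9) give
$$\eta_*\in T^s,\qquad \kappa_e(1-\eta_*/t_d)\in T^u.$$
If $\eta_*>0$, then by (4) and admissibility,
$$\log_\lambda(\eta_*/t_d)\in R(e)\cap(\mathbb Z+[-\varepsilon,0])=\{0\}.$$
So $\eta_*$ is $0$ or $t_d$. In the first case the points satisfy $\bar\eta\ge0$ and $g'\ge0$. In the second they satisfy $g''\ge0$ and $\bar u\ge0$. By the $C^2$ convergence, either pair of inequalities forces the point to be the corresponding maximum point. This proves the claim.

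Lemma 4 now applies, with all visits of type (a). The new parameter is tame, with folds $c',c''$ and no new sink.

*Step 3: scales of the new folds.* Write $S+o(1)$ for a neighbourhood of $S$ whose radius tends to zero.

Consider a point $(u,0)\in K$ to the left of the exit point of $c'$. If it is outside $U$, it contributes to $R(c)+o(1)$. If it is inside $U$, Step 2 and (9) give $\alpha_0\bar\xi^2=\kappa_e\lambda^{r+o(1)}$ for some $r\in R(e)$. Since $\sigma^{-n}=\lambda^{I+\zeta}$,
$$R(c')\subset\Big(R(c)\cup\tfrac12\big(I+\phi+R(e)\big)\Big)+o(1). \tag{10}$$

The exit point of $c''$ is just to the right of $\kappa_d$. Points with $u<\kappa_d$ contribute to $R(d)+o(1)$. On the interval $[\kappa_d,\kappa_{c''})$, the first coordinate of $f^{m_d+I}$ has derivative $(D+o(1))\sigma^I$, where $D>0$ is the value of $\partial_uG$ for the corner $d$. The image contains no point of $K\cap U$, since $\bar u<0$ on $g''=0$ away from the maximum point. So its points in $K$ are close to $T^u\cap[0,\kappa)$. With $\psi=\log_\lambda(\kappa/(D\kappa_d))$, this gives
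$$R(c'')\subset\Big(R(d)\cup\big(I(I+\zeta_0)/n+\psi+R(c)\big)\Big)+o(1). \tag{11}$$

We now choose $I$ and $n$. Take $I+\phi\in2^{j+1}+[0,1)$ with $j$ large. The new part of (10) then lies in $\{2^j,2^j+\nu\}+[0,0.77]$. Hence $R(c')\subset\mathcal N+(-0.02,0.8)$.

Near $n=I/\varepsilon(s)$, increasing $n$ by one changes $I(I+\zeta_0)/n$ by $\varepsilon(s)^2+o(1)$. So we can choose $n=I/\varepsilon(s)+O(1)$ such that $I(I+\zeta_0)/n+\psi$ is within $0.01$ of an integer $M$ divisible by any prescribed power of two. By (11), $R(c'')$ then lies in a set $Q$ as in Lemma 2.

Fix such a parameter $s'$, very close to $s$.

*Step 4: creating the sink.* We now perturb $s'$, with a new index $n\to\infty$. The notation (3) and the number $\phi$ now refer to $c''$. On the curve where $c'$ persists, choose $s_n$ with $\sigma^n\mu=\kappa$. Then $s_n-s'=O(\sigma^{-n})$.

Write $\lg=\log_{1/\lambda}$ and $L=\lg(\alpha_0\kappa\sigma^n)$. Thus $L=n\varepsilon(s')+\text{const}+o(1)$. For infinitely many $n$, the number $L$ is within $\varepsilon$ of a value given by Lemma 2. Since $\varepsilon<\rho/10$, these $n$ satisfy
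$$\operatorname{dist}\big(2^{-k}(L-r),\ 2L-\phi+\mathbb Z\big)\ge2\varepsilon\qquad(r\in R(c''),\ 0\le k\le\infty). \tag{12}$$

Put $z=-\alpha_0\sigma^n\xi$ and $w=\alpha_0\beta_0\sigma^{2n}\eta$. In these coordinates $f^{m+n}$ is
$$(z,w)\mapsto\big(Z,\ O(\sigma^{2n}\lambda^n)\big),\qquad Z=\frac{\alpha}{\alpha_0}z^2+\frac{\beta}{\beta_0}w.$$
On bounded sets it converges in $C^1$ to $(z^2+w,0)$. So it has an attracting fixed point near the origin, whose $f$-orbit converges to $c''$ in Hausdorff distance. Since $w\ge0$ on $K$, its basin contains all points of $K\cap U$ with $Z\le0.9$.

*Step 5: nothing else is created.* Let $\Lambda_n$ be $K$ with $c'$ and the basins of the old and new sinks removed. At a point of $\Lambda_n\cap U$ we have $Z>0.9$. There are two possibilities for its image under $f^{m+n}$.

* The image is outside $U$. By upper semicontinuity, $\lg Z=L-r+o(1)$ for some $r\in R(c'')$.
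* The image is inside $U$. Its own value $Z^+$ then satisfies $\lg Z^+=2\lg Z+o(1)$.

Let $k\le\infty$ be the number of consecutive times the second possibility occurs. Going backward halves the errors at each step, so uniformly in $k$,
$$\lg Z=2^{-k}(L-r)+o(1)\quad\text{for some }r\in R(c'').$$
For $k=\infty$ we use that $Z$ is bounded when $n$ is fixed.

If $w>0$, follow the orbit backward to a fundamental domain of the $v$-coordinate. Upper semicontinuity and (4) give
$$\lg w\in2L-\phi+\mathbb Z+[0,\varepsilon]+o(1).$$
By (12), $|\lg w-\lg Z|\ge\varepsilon/2$. Since $w\le(1+o(1))Z$, it follows that $w\le\sigma^{-1/2}Z\le0.6Z$. This inequality also holds when $w=0$. Therefore
$$z^2\ge Z/3.$$

This gives the first hypothesis of Lemma 4. If the image is outside $U$, then $Z\asymp\sigma^n$ and (a) holds. If it is inside $U$, then $2\alpha_0\sigma^n|\xi_1|=2Z>1.8$ and (b) holds. So $\Lambda_n$ is hyperbolic.

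Thus $s_n$ is good, with fold $c'$. Finally, move slightly along the curve where $c'$ persists to make $\varepsilon$ rational. ∎

**Lemma 6.** At every parameter in $\mathcal P$, every neighbourhood of $d\cup\{p\}$ contains infinitely many admissible corners.

*Proof.* For large $l$, the map $f^{m_d+l}$ sends a short interval to the right of $\kappa_d$ across the arc $u=\gamma(v)$ of $d$. The derivative of its first coordinate is $(D+o(1))\sigma^l$. The crossing defines a corner $e$ that follows $d$ twice. As in (11),
$$R(e)\subset\Big(R(d)\cup\big(l\varepsilon-\log_\lambda D+R(d)\big)\Big)+o(1).$$
Choose $l$ with $l\varepsilon-\log_\lambda D\in2^j+[0.01,0.02]$, and let $j\to\infty$. ∎

## 4. Proof of Theorem A

A *trap* is a closed rational disc $\Delta$, together with an integer $k$, such that $f^k\Delta\subset\operatorname{int}\Delta$ and $\|Df^k\|<1$ on $\Delta$. A trap determines a sink. Every point of a sink lies in arbitrarily small traps. A forward orbit is unbounded exactly when it enters the *escape region* $|x|>\max(|y|,3)$, and it then tends to infinity.

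**Lemma 7.** An algorithm can enumerate the good parameters with rational $\varepsilon$, as computable points, together with their folds and traps for all their sinks. It can also enumerate the admissible corners at these parameters.

*Proof.* The functions $X,Y,\Gamma^u,\varepsilon$ and their derivatives are computable. Put $g(s,u)=h^s(\Gamma^u(u))$ wherever $\Gamma^u(u)$ is near $p$. A regular fold with $\varepsilon=r\in\mathbb Q$ is a nondegenerate zero of $(g,\partial_ug,\varepsilon-r)$ satisfying strict sign conditions. A corner is a zero of $g(s,\cdot)$ with positive derivative. Nondegenerate zeros can be enumerated by interval Newton iteration.

By (2) and Taylor's formula, we can compute an open disc in which a given fold point is the only point of $K$. For both folds and corners we can also compute a gap of $T^u$ immediately to the left of $\kappa$.

A point is outside $K$ exactly when its full orbit leaves $[-3,3]^2$. So we can compute decreasing outer approximations of the compact sets $R(c)$. Their inclusion in the required open sets is therefore semi-decidable.

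Likewise we can compute outer approximations of $\Lambda$. It is the set of points whose full orbit stays in the square and avoids both the isolating disc and the interiors of the traps. It is hyperbolic exactly when some outer approximation carries a piecewise constant rational cone field that an iterate strictly preserves and expands. This too is semi-decidable. ∎

Enumerate $\mathsf H$ so that at stage $j$ at most one new index appears, and it is less than $j$. An index $i\le j$ is *waiting* if it has not yet appeared.

At stage $j$ we produce the following data.

1. A good parameter $s_j$ with rational $\varepsilon$, its fold $c_j$, and a finite list of traps that covers all its sinks. The list extends the previous one and contains at least $j$ traps with disjoint orbits.
2. Rational discs $D_i=D(z_i,r_i)$ for $1\le i\le j$, which never change once chosen. For each waiting $i$, an admissible corner $e_i$ that meets $D_i$. Its doubled closed disc $2\overline D_i$ misses $p$, $c_j$, $d$ and all other waiting corners.
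3. A closed rational box $P_j\subset P_{j-1}$ of diameter less than $2^{-j}$, with $s_j$ in its interior, and an integer $T_j$. For every parameter in $P_j$:
   * the listed traps are traps;
   * their forward orbits miss $2\overline D_i$ for every waiting $i$;
   * for every index $i$ that has appeared, some listed trap lies in $D_i$;
   * all of $[-3,3]^2$, except a set of area less than $2^{-j}$, enters the escape region or the interior of a trap by time $T_j$.

*These data can always be extended.* Apply Proposition 5 twice, with very small $\delta$. The first time use $e=e_i$ if the index $i$ has just appeared, and $e=d$ if no index has appeared. The second time use $e=d$.

If $i$ has just appeared, the intermediate fold meets $D_i$. Hence so does the second new sink, and we put a trap inside $D_i$. The new fold and both new sinks stay close to $c_j\cup d\cup e$, where $e$ is the corner used first. So they miss the doubled discs of the indices that are still waiting. The other conditions on those indices are open.

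For the new index $j+1$, Lemma 6 gives a new admissible corner that misses the old waiting doubled discs. A small enough rational disc around one of its points has the required disjointness properties.

The conditions in item 3 now hold at $s_{j+1}$, the last one by Lemma 1. They are open, so they hold on a small box. Proposition 3, after a small move along the fold curve, starts the induction.

*The extension is effective.* The conditions are semi-decidable, by Lemma 7 and interval arithmetic. Only finitely many points of a homoclinic orbit need checking, because its tails approach $p$ at a computable rate. The area condition is certified by a finite union of rational squares. Any valid data can be extended, so exhaustive search finds the next stage.

The boxes $P_j$ therefore shrink to a computable parameter. At this parameter all listed traps are traps, so there are infinitely many sinks. Almost every point of $[-3,3]^2$ escapes or converges to one of them. Every bounded forward orbit enters this square, and $f$ is a diffeomorphism. This proves part 1.

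If $i\in\mathsf H$, a sink meets $D_i$. If $i\notin\mathsf H$, then $i$ waits forever, and every sink misses $2\overline D_i$. This proves part 2. An algorithm for $\mathcal A$ would compute $\operatorname{dist}(z_i,\mathcal A)$ to within $r_i/3$, and so decide $\mathsf H$. ∎

## 5. Proof of Theorem B

The main step is an effective form of the principle that wild attractors are persistently recurrent [BM].

Let $f$ be a real polynomial. Say that $Z$ has *space* $\xi$ in an interval $T$ if both components of $T\setminus Z$ have length at least $\xi|Z|$. We use the following facts from [MS, Chapter IV] and [SV, Theorems D and E].

* **(F1)** For almost every bounded orbit, $\omega(x)$ is one of finitely many sets. Each is a periodic orbit, a cycle of intervals, or a minimal Cantor set containing a critical point.
* **(F2)** If the iterates of an interval are bounded and pairwise disjoint, they converge to a non-repelling periodic orbit.
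* **(F3)** A critical point with bounded orbit that is not attracted to a periodic orbit has a neighbourhood $B$ with this property: $f^{n+1}$ has negative Schwarzian derivative at each of its non-critical points $x$ with $f^n(x)\in B$.
* **(F4)** A diffeomorphic pullback turns space $\xi$ into space at least $C^{-1}\xi^2/(1+2\xi)$, provided the map has negative Schwarzian derivative or the intervals of the chain are pairwise disjoint.

Periodic and critical points are computable from $f$. Each endpoint of a cycle of intervals is periodic or postcritical. So it suffices to treat a minimal Cantor set $A$, containing a critical point $c$, such that $\{x:\omega(x)=A\}$ has positive measure.

Below, $N$ is a small neighbourhood of $A$ that is a finite union of closed rational intervals. It contains no non-repelling periodic orbit, and no critical point outside $A$.

### Case 1: every such $N$ contains the forward orbit of an interval

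By (F2), there is a nondegenerate closed interval $L$ with $f^kL\subset L$ whose orbit lies in $N$. This orbit contains a critical point, since a monotone self-map of $L$ has a non-repelling periodic point. Hence it contains $A$.

Let $L_0$ be the convex hull of $A\cap L$. All critical values of $f^k|L$ lie in $A$, so $f^kL_0\subset L_0$. The endpoints of $L_0$ are not preperiodic, so each is sent into $\operatorname{int}L_0$ by $f^k$ or $f^{2k}$. Thus every slightly larger closed rational interval $L'$ satisfies $f^{2k}L'\subset\operatorname{int}L'$.

Now search for a closed rational interval that some iterate maps into its interior, and whose interior meets the orbit of $c$. Its orbit contains $A$. Require also that a finite part of the orbit of $c$ be $2^{-n}$-dense in its orbit. Since $N$ can be arbitrarily small, the search succeeds and computes $A$.

### Case 2: some $N$ contains the forward orbit of no interval

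We can compute a nonincreasing sequence $\delta_k\to0$ such that an interval staying in $N$ up to time $k$ has length at most $\delta_k$. To do so, search for an exit time for every interval of a fine grid.

*Pieces.* Every nondegenerate closed interval $T$ that meets $A$ contains a preperiodic point. Indeed, by (F2) two of its iterates intersect, so $\bigcup_jf^{i+jk}T$ is an $f^k$-invariant interval for some $i,k$. If it had no fixed point, all $f^k$-orbits in it would be monotone. That is impossible for points of $A$.

So there is a finite forward invariant set $O$, disjoint from $A$, such that the union $V$ of the components of $\mathbb R\setminus O$ meeting $A$ lies in $N$. A *piece of depth $k$* is a component of $\bigcap_{j\le k}f^{-j}V$. It has length at most $\delta_k$.

Pieces are nested or disjoint. For $k\ge1$, a piece of depth $k$ is a component of the preimage of a piece of depth $k-1$. Consequently, the pullbacks of a piece along a first entry to it are pairwise disjoint.

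Fix a rational $r>0$ with $3r<\operatorname{dist}(A,O)$. Let $E$ be the set of $x$ with $\omega(x)=A$ whose whole orbit stays within $r$ of $A$. Then $|E|>0$. Put $r_m=r\ell^{-m}$, where $\ell\ge2$ is an integer bound for $|f'|$ on $N$.

Let $m$ be large, and let $Y$ be a piece of depth $m$ that meets $A$. Then $A\cap Y$ is at distance at least $3r_m$ from $\partial Y$. Let $t$ be the first time that $c$ enters $Y$.

**We bound $t$ by a computable function $T(m)$.** This suffices, because $\{f^jc:j\le T(m)\}$ is then $\delta_m$-dense in $A$.

*A stopping time.* Let $J$ be the piece of depth $m+t$ containing $c$. Return times to $J$ exceed $t$. For $x\in E$, let $\tau_1<\tau_2<\cdots$ be its visits to $J$.

Call visit $i\ge2$ *deep* if the chain of pullbacks of $J$ from time $\tau_i$ contains a critical point at a time before $\tau_{i-1}$. Deep visits exist, because $x$ accumulates on the recurrent point $c$. Let $i+1$ be the first one. Put $k=\tau_i+t$, and let $G\ni x$ be the piece of depth $m+k$.

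The chain from $G$ to $Y$ has no critical point before time $\tau_{i-1}$. By (F3), its part up to time $\tau_{i-2}+1$ has negative Schwarzian derivative. The rest consists of three chains of pairwise disjoint intervals. If $i\le2$, the initial parts are simply absent. In particular, $f^k|G$ has boundedly many critical points, and its critical values lie in $A\cap Y$.

Since visit $i+1$ is deep, $f^kx$ shares a piece of depth $m+\tau_{i+1}-\tau_i>t$ with a critical value of $f^k|G$. Hence
$$f^kx\text{ is within }\delta_t\text{ of a critical value of }f^k|G. \tag{13}$$

*Distortion.* For adjacent intervals $T,Z$, equivalence of norms on polynomials gives
$$|fT|/|fZ|\le C\max\big(|T|/|Z|,\ (|T|/|Z|)^{\deg f}\big).$$
Use this at the boundedly many critical steps, and (F4) elsewhere. It follows that space $\xi$ in $Y$ pulls back to space at least
$$\Psi(\xi)=C^{-1}\min(\xi^C,\xi^{1/C})$$
in $G$. Here $C$ is an integer independent of $m,Y,G$. If $\delta_t\le r_m$, the points of $G$ satisfying (13) therefore have measure at most $C|G|/\Psi(r_m/\delta_t)$.

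Let $W(G)$ be the set of points of $G$ that $f^k$ sends within $r_m$ of $\partial Y$. There are no critical values in that region, so $W(G)$ consists of two end intervals of $G$. Thus $|W(G)|\ge\Psi(r_m)|G|$.

*Bounded overlap.* Choose $m_0$ with $\delta_{m_0}<r$. A point of $W(G)$ stays within $2r$ of $A$ until time $k+m-m_0$. At time $k+m$ it is within $r$ of $O$. So its first approach within $r$ of $O$ determines $k$ up to $m_0$ choices, and $k$ determines $G$. Summing over all pairs $(G,k)$ that occur gives $\sum|W(G)|\le m_0|N|$. Therefore
$$0<|E|\le\frac{Cm_0|N|}{\Psi(r_m)\,\Psi(r_m/\delta_t)}\qquad\text{whenever }\delta_t\le r_m.$$
For fixed $m$, the right side tends to zero effectively as $t\to\infty$. A positive rational lower bound for $|E|$ thus yields $T(m)$. ∎

## 6. Proof of Theorem C

As in [BY], we encode $\mathsf H$ in a continued fraction. Let $i_0,i_1,\dots$ be a computable injective enumeration of $\mathsf H$. Define the computable number $\theta=[0;a_1,a_2,\dots]$, with convergent denominators $q_j$, by
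$$a_{j+1}=\max(2,\,2^{q_j-i_j}).$$
Put $\zeta=e^{2\pi i\theta}$. On $\mathbb C\times\mathbb R$ define
$$F(z,y)=\Big(\zeta z\,(1+t^2/2),\ \ (1-t)\,|1+z/2|^2\,y+t\Big),\qquad t=1-|z|^2.$$

*A continuous solution of the cohomological equation.* Put
$$u(z)=\operatorname{Re}\sum_{k\ge1}u_kz^k,\qquad u_k=\frac{2(-1)^{k+1}}{k\,2^k(\zeta^k-1)}.$$
We have $|\zeta^{q_j}-1|\asymp1/(a_{j+1}q_j)$, so
$$|u_{q_j}|\asymp2^{-q_j}+2^{-i_j}. \tag{14}$$
For $q_j\le k<q_{j+1}$, the best approximation property gives $|u_k|\le2^{q_j-k}|u_{q_j}|$. Hence $\sum|u_k|<\infty$. So $u$ is continuous on the closed unit disc, and
$$u(\zeta z)-u(z)=\log|1+z/2|^2.$$

*The limit set.* Orbits with $|z_0|>1$ escape. Let $0<|z_0|<1$. Then $t_n$ decreases to $0$, with $t_{n+1}=t_n-t_n^2+O(t_n^3)$, so $t_n\sim1/n$.

Put $d_n=u(\zeta z_n)-u(z_{n+1})$. The two points have the same argument and the radii increase, so telescoping gives $\sum|d_n|\le\sum|u_k|$. Define
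$$C_n=y_n\exp\Big(-u(z_n)+\sum_{j\ge n}d_j\Big).$$
Then
$$C_{n+1}=(1-t_n)C_n+t_n\big(e^{-u(z_{n+1})}+o(1)\big).$$
Up to a term tending to zero, $C_n$ is therefore an average of the numbers $e^{-u(z_{j+1})}$ with weights $t_j\prod_{j<i<n}(1-t_i)$. The weight of each fixed index tends to zero. The ratios of consecutive weights tend to $1$ as $j\to\infty$, independently of $n$. Averaging over long blocks and using unique ergodicity of the rotation gives
$$C_n\to C_*=\int_0^1e^{-u(e^{2\pi ix})}\,dx.$$

So every orbit with $0<|z_0|<1$ has the limit set
$$\mathcal A=\{(z,C_*e^{u(z)}):|z|=1\}.$$
On this curve $F$ is conjugate to an irrational rotation. Each such orbit equidistributes to the lift of Lebesgue measure on the circle.

*Non-computability.* A continuous function with a computable graph is computable. So if either the curve or the measure were computable, we could compute the variance of $\log y$, which equals $\frac12\sum|u_k|^2$. We could then make the tails of this series effectively small.

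By (14), given $i$ we could compute $j_0$ such that $i_j\ne i$ for all $j>j_0$. This would decide $\mathsf H$. ∎
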